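\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ap}{\alpha}
\newcommand{\esi}{\varepsilon}
\newcommand{\HW}{\widehat W}
\newcommand{\HP}{\widehat\Pi}
\newcommand{\HD}{\widehat\Delta}
\newcommand{\gN}{\mathcal N}
\newcommand{\gH}{\mathcal H}
\newcommand{\kl}{\mathsf{cl}}
\newcommand{\hot}{\mathsf{ht}}
\newcommand{\Imin}[1]{I(#1)_{\mathsf{min}}}
\newcommand{\curge}{\succcurlyeq}
\newcommand{\curle}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Glorious pairs of roots via the finite Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two incomparable positive roots of a simple Lie algebra form a glorious pair if they add up to the highest root. Panyushev proved that these pairs correspond bijectively to the pairs of adjacent long simple roots, and that the correspondence is governed by certain abelian ideals of a Borel subalgebra. We give a short, case-free proof of his theorem. The bijection is obtained inside the finite Weyl group, with no reference to abelian ideals. The assertions about ideals are then read off from one inversion set.
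\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Fix a Borel subalgebra $\mathfrak b$ of a complex simple Lie algebra. Let $\Delta\supset\Delta^+\supset\Pi$ be the sets of all, positive, and simple roots, $\theta$ the highest root, and $W$ the Weyl group. We write $\gamma\curle\gamma'$ if $\gamma'-\gamma$ is a (possibly empty) sum of simple roots. The long simple roots form the set $\Pi_l$; if there is only one root length, then every root counts as long. An abelian ideal of $\mathfrak b$ is viewed as its set of roots. Thus, an {\it abelian ideal\/} is an upper set $I$ of $(\Delta^+,\curle)$ in which no two elements add up to a root. Its minimal elements form the set $\min(I)$.

Following Panyushev~\cite{glor}, call $\{\eta,\eta'\}\subset\Delta^+$ {\it glorious\/} if it is a two-element antichain with sum $\theta$. The main theorem of that article \cite[Theorem\,3.5]{glor} has two parts:

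(1) the glorious pairs $(\eta,\eta')$ are in a natural bijection with the pairs $(\ap,\ap')$ of adjacent roots in $\Pi_l$;

(2) for corresponding pairs, $\eta\in\min(\Imin{\ap})$, $\eta'\in\min(\Imin{\ap'})$, $\kl(\eta)=\ap'$, and $\kl(\eta')=\ap$.

\noindent
Here $\Imin{\ap}$ is the least abelian ideal with rootlet $\ap$ and $\kl$ is the class of a root, see Section~\ref{sect:1}.

The argument of \cite{glor}, which is the only proof of the theorem known to us, rests on the structure theory of abelian ideals. It passes through five lemmas, among them a lower bound for the size of a non-abelian ideal that uses a construction of Cellini and Papi~\cite{cp}. It also takes from \cite{imrn} the criteria for removing a root from an abelian ideal and for adding one, the length and cardinality formulae, and the description of the generators of $\Imin{\ap}$.

We prove both parts without these tools. The starting point is that, if $\theta=\eta+\eta'$, then any root $\gamma\ne\eta,\eta'$ with $(\gamma,\theta^\vee)=1$ differs from $\eta$ or $\eta'$ by a root orthogonal to $\theta$ (Lemma~\ref{lm:key}). This is used twice.

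\textbullet\quad For a glorious pair, it yields a linear function that equals $1$ on $\eta,\eta'$ and has absolute value at least $1$ on all roots. So $\eta,\eta'$ are simple for the positive system defined by this function (Proposition~\ref{pr:to-edge}).

\textbullet\quad It shows that the element $w\in W$ relating the two pairs has an inversion set which depends on $\eta,\eta'$ alone (Proposition~\ref{pr:to-pair}).

\noindent
These two steps give (1), and (2) follows upon multiplying $w$ by one simple reflection (Theorem~\ref{thm:main}). From the theory of abelian ideals we need only what gives a meaning to the notation in (2).

Several ingredients have earlier sources. The formula for $\eta,\eta'$ in Proposition~\ref{pr:to-pair} is equivalent to that of \cite[Prop.\,3.3]{glor}. Lemma~\ref{lm:ideal} is a special case of \cite[Theorem\,4.2]{imrn}, for which we give a direct proof. Sommers~\cite{som} showed that every antichain in $\Delta^+$ is $W$-conjugate to a subset of $\Pi$. The result closest to Proposition~\ref{pr:to-edge} is Panyushev's analogue of this for graded root systems \cite[Sect.\,4]{wp}. It is proved by means of bi-convex sets of roots, and the proposition could also be deduced from it. The number of glorious pairs was first found in \cite[Theorem\,4.8(ii)]{mz}. None of the results in this paragraph is assumed below.

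General facts on root systems and Coxeter groups can be found in \cite{bb,bour,hump}.

\section{Preliminaries}\label{sect:1}

\subsection{}\label{subs:finite}
Let $V$ be the Euclidean space spanned by $\Delta$. Set $\gamma^\vee=2\gamma/(\gamma,\gamma)$, and let $\hot$ be the linear function on $V$ that equals $1$ on $\Pi$. If two different roots have a positive inner product, then their difference is a root. The sum of two simple roots $\ap,\ap'$ is a root exactly when they are adjacent, and then $\ap+\ap'=s_\ap(\ap')$ provided that $\|\ap\|\ge\|\ap'\|$. Hence
\begin{equation}\label{eq:adj}
\ap+\ap'\text{ is a long root}\iff \ap,\ap'\text{ are adjacent and belong to }\Pi_l .
\end{equation}

Put $\Delta(i)=\{\gamma\in\Delta\mid(\gamma,\theta^\vee)=i\}$ and $\Delta(0)^+=\Delta(0)\cap\Delta^+$. As $\theta$ is long and dominant,
\begin{equation}\label{eq:grading}
\Delta^+=\Delta(0)^+\sqcup\Delta(1)\sqcup\{\theta\}.
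\end{equation}
Dominance also shows that $\gH=\Delta(1)\cup\{\theta\}$ is an upper set, and that if $\gamma\prec\gamma'$ both lie in $\Delta(1)$, then $\gamma'-\gamma$ is a sum of simple roots from $\Delta(0)^+$. The map $\gamma\mapsto\theta-\gamma=-s_\theta(\gamma)$ is an order-reversing involution of $\Delta(1)$.

The group $W$ is transitive on the long roots, and the stabiliser of $\theta$ is the Weyl group of $\Delta(0)$. The shortest coset representatives for this parabolic subgroup form the set
\[
W^0=\{w\in W\mid w(\Delta(0)^+)\subset\Delta^+\},
\]
see \cite[1.10,\,1.12]{hump}. Thus, for every long root $\mu$, there is a unique $w_\mu\in W^0$ with $w_\mu(\theta)=\mu$.

Any $w\in W$ is determined by its {\it inversion set\/} $\gN(w)=\{\gamma\in\Delta^+\mid w(\gamma)\in-\Delta^+\}$. By \eqref{eq:grading}, we have $\gN(w_\mu)\subset\Delta(1)$ if $\mu$ is positive.

\subsection{}\label{subs:affine}
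The following notions occur only in part (2) of the theorem. Let $\HD=\Delta+\mathbb Z\delta$ be the affine root system, where $\delta$ is orthogonal to $V$ and to itself. Its positive roots form the set $\HD^+=\Delta^+\cup(\Delta+\mathbb Z_{>0}\delta)$, with base $\HP=\Pi\cup\{\ap_0\}$, where $\ap_0=\delta-\theta$. The affine Weyl group $\HW$ is generated by $W$ and the reflection $s_0$ in $\ap_0$, and it fixes $\delta$. Inversion sets of elements of $\HW$ are taken in $\HD^+$; for elements of $W$, this gives the same sets as before.

By Peterson's theorem (see \cite{ko}, \cite[Prop.\,2.8]{cp}), $I\subset\Delta^+$ is an abelian ideal if and only if $\delta-I=\{\delta-\gamma\mid\gamma\in I\}$ is the inversion set of an element of $\HW$. This element is unique and is denoted by $\hat w_I$.

\textbullet\quad The {\it rootlet\/} of a nonempty abelian ideal $I$ is $\hat w_I(2\delta-\theta)$. For $\ap\in\Pi_l$, the abelian ideals with rootlet $\ap$ have a least member \cite[Theorem\,3.1]{imrn}, and this is $\Imin{\ap}$.

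\textbullet\quad A root $\gamma$ is {\it commutative\/} if $\gamma\in\min(I)$ for some abelian ideal $I$. Its {\it class\/} is $\kl(\gamma)=\hat w_I(\gamma-\delta)\in\HP$, which is the same for all such $I$ \cite[Theorem\,4.5]{jac}.

\noindent
For completeness, Appendix~\ref{app} checks that these two definitions make sense.

\section{Two auxiliary results}\label{sect:2}

\begin{lm}\label{lm:key}
Suppose that $\eta,\eta'\in\Delta^+$ and $\eta+\eta'=\theta$. Then $\eta,\eta'\in\Delta(1)$, and every $\gamma\in\Delta(1)$ equals $\eta+\nu$ or $\eta'+\nu$ for some $\nu\in\Delta(0)\cup\{0\}$.
\end{lm}
\begin{proof}
By \eqref{eq:grading}, the numbers $(\eta,\theta^\vee)$ and $(\eta',\theta^\vee)$ are at most $1$. Their sum is $2$, so both equal $1$. Since $(\gamma,\eta)+(\gamma,\eta')=(\gamma,\theta)>0$, we may assume that $(\gamma,\eta)>0$. Then $\gamma-\eta$ is a root or zero, and it is orthogonal to $\theta$.
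\end{proof}

The second lemma is not needed for the bijection itself.

\begin{lm}\label{lm:ideal}
For $\ap\in\Pi_l$, set $I=\{\theta\}\cup\bigl(\theta-\gN(w_\ap)\bigr)$. Then $I=\Imin{\ap}$ and $\hat w_I=w_\ap s_0$.
\end{lm}
\begin{proof}
The definition of $s_0$ gives
\begin{equation}\label{eq:s0}
s_0(\theta)=2\delta-\theta,\qquad s_0(\gamma)=\delta-(\theta-\gamma)\quad\text{for }\gamma\in\Delta(1).
\end{equation}
As $s_0$ permutes $\HD^+\setminus\{\ap_0\}$ and $w_\ap s_0(\ap_0)=\ap-\delta$ is negative, we have
\[
\gN(w_\ap s_0)=\{\ap_0\}\cup s_0\bigl(\gN(w_\ap)\bigr)=\delta-I .
\]
So $I$ is an abelian ideal with $\hat w_I=w_\ap s_0$, and its rootlet is $w_\ap(\theta)=\ap$.

It follows that $K:=\Imin{\ap}\subset I$. Assume that $\gamma\in I\setminus K$. Since $\theta\in K$, we have $\gamma\in\Delta(1)$. The root $\gamma'=\theta-\gamma$ is not in $K$ either, because $I$ is abelian. Therefore
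\[
\ap=\hat w_K(2\delta-\theta)=\hat w_K(\delta-\gamma)+\hat w_K(\delta-\gamma')
\]
is a sum of two positive affine roots, which is impossible for a simple root.
\end{proof}

\section{Glorious pairs and adjacent long simple roots}\label{sect:3}

\subsection{From a glorious pair to an edge of the Dynkin diagram}
\leavevmode

\begin{prop}\label{pr:to-edge}
If $\{\eta,\eta'\}$ is glorious, then there is $w\in W^0$ such that $\ap=w(\eta)$ and $\ap'=w(\eta')$ are adjacent roots in $\Pi_l$. In particular, $w=w_{\ap+\ap'}$.
\end{prop}
\begin{proof}
Incomparability means that $\eta-\eta'$ has coefficients of both signs in the basis $\Pi$. Hence $\eta-\eta'$ is orthogonal to some $x\in V$ with $(x,\beta)>0$ for all $\beta\in\Pi$. After rescaling, $(x,\beta)\ge2$ for all $\beta\in\Pi$. Since $\eta,\eta'\in\Delta(1)$, adding a suitable multiple of $\theta^\vee$ to $x$ gives a vector $y$ such that
\begin{equation}\label{eq:y}
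(y,\eta)=(y,\eta')=1,\qquad (y,\nu)\ge2\quad\text{for }\nu\in\Delta(0)^+ .
\end{equation}
Then $(y,\theta)=2$. If $\gamma\in\Delta(1)$, then Lemma~\ref{lm:key} gives $(y,\gamma)=1+(y,\nu)$, where $\nu=0$ or $|(y,\nu)|\ge2$. In view of \eqref{eq:grading}, we conclude that $|(y,\gamma)|\ge1$ for {\bf all} roots $\gamma$.

Choose $w\in W$ such that $w(y)$ is dominant. Then a root $w(\gamma)$ is positive if and only if $(y,\gamma)>0$. By \eqref{eq:y}, $w\in W^0$ and the roots $\ap=w(\eta)$, $\ap'=w(\eta')$ are positive. The function $(w(y),\cdot)$ is at least $1$ on each simple root and equals $1$ on $\ap$ and $\ap'$, so these two roots are simple. Their sum is the long root $w(\theta)$, and \eqref{eq:adj} applies.
\end{proof}

\subsection{From an edge to a glorious pair}
\leavevmode

\begin{prop}\label{pr:to-pair}
For adjacent $\ap,\ap'\in\Pi_l$, set $w=w_{\ap+\ap'}$, $\eta=w^{-1}(\ap)$, and $\eta'=w^{-1}(\ap')$. Then $\{\eta,\eta'\}$ is glorious and
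\begin{equation}\label{eq:N}
\gN(w)=\{\gamma\in\Delta(1)\mid\gamma\prec\eta\ \text{ or }\ \gamma\prec\eta'\}.
\end{equation}
\end{prop}
\begin{proof}
We have $\eta+\eta'=\theta$ and $(\eta,\theta^\vee)=(\ap,(\ap+\ap')^\vee)=1$. Hence $\eta,\eta'\in\Delta(1)\subset\Delta^+$.

Suppose that $\gamma\in\Delta(1)$ and, say, $\gamma\prec\eta$. Then $\eta-\gamma$ is a nonempty sum of roots from $\Delta(0)^+$, and $w$ keeps these roots positive. Hence $\hot(w(\gamma))<\hot(w(\eta))=1$, that is, $\gamma\in\gN(w)$.

Conversely, let $\gamma\in\gN(w)\subset\Delta(1)$. By Lemma~\ref{lm:key}, we may assume that $\gamma=\eta+\nu$ with $\nu\in\Delta(0)\cup\{0\}$. The height of $w(\nu)=w(\gamma)-\ap$ is negative. As $w\in W^0$, this forces $\nu$ to be a negative root, and so $\gamma\prec\eta$.

This proves \eqref{eq:N}. The roots $\eta,\eta'$ are different and neither lies in $\gN(w)$. By \eqref{eq:N}, they are incomparable.
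\end{proof}

\subsection{The bijection and an example}
\leavevmode

\begin{thm}[{Panyushev \cite[Theorem\,3.5]{glor}}]\label{thm:main}
The rule
\[
(\ap,\ap')\longmapsto(\eta,\eta')=\bigl(w_{\ap+\ap'}^{-1}(\ap),\ w_{\ap+\ap'}^{-1}(\ap')\bigr)
\]
is a bijection from the pairs of adjacent roots in $\Pi_l$ onto the glorious pairs, both for ordered and for unordered pairs. It satisfies
\[
\eta\in\min(\Imin{\ap}),\quad \eta'\in\min(\Imin{\ap'}),\quad \kl(\eta)=\ap',\quad \kl(\eta')=\ap .
\]
\end{thm}
\begin{proof}
1) Write $w=w_{\ap+\ap'}$. The rule produces glorious pairs by Proposition~\ref{pr:to-pair}, and it produces all of them by Proposition~\ref{pr:to-edge}. By \eqref{eq:N}, the pair $(\eta,\eta')$ determines $w$, and hence also $(\ap,\ap')=(w(\eta),w(\eta'))$. So we have a bijection of ordered pairs, and it commutes with swapping the two entries.

2) Since $w(\eta')=\ap'$ is simple, $\gN(s_{\ap'}w)=\gN(w)\cup\{\eta'\}\subset\Delta(1)$. Thus $s_{\ap'}w$ lies in $W^0$. It takes $\theta$ to $\ap$, and therefore $s_{\ap'}w=w_\ap$. Now apply the order-reversing involution $\gamma\mapsto\theta-\gamma$, which swaps $\eta$ and $\eta'$, to \eqref{eq:N}. As $\gH$ is an upper set, Lemma~\ref{lm:ideal} becomes
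\[
\Imin{\ap}=\{\gamma\in\Delta^+\mid\gamma\curge\eta\ \text{ or }\ \gamma\succ\eta'\}.
\]
Because $\eta\not\succ\eta'$, the root $\eta$ is minimal in this set. By Lemma~\ref{lm:ideal} and \eqref{eq:s0},
\[
\kl(\eta)=w_\ap s_0(\eta-\delta)=-w_\ap(\eta')=-s_{\ap'}(\ap')=\ap' .
\]
The assertions about $\eta'$ follow by symmetry.
\end{proof}

The equalities $\kl(\eta)=\ap'$ and $\kl(\eta')=\ap$ determine the bijection, so it coincides with that of \cite{glor}. Since $\Pi_l$ spans a subtree of the Dynkin diagram, we also recover the following.

\begin{cor}
There are $\#\Pi_l-1$ glorious pairs, and each consists of long commutative roots.
\end{cor}

\begin{ex}
In type $\mathsf B_n$, take $\ap_i=\esi_i-\esi_{i+1}$ for $i<n$ and $\ap_n=\esi_n$, so that $\theta=\esi_1+\esi_2$. Consider the glorious pair $\eta=\esi_1-\esi_k$, $\eta'=\esi_2+\esi_k$, where $3\le k\le n$. Conditions \eqref{eq:y} hold for the vector with coordinates
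\[
y_j=2(n+1-j)\quad(j\ge3),\qquad y_1=y_k+1,\qquad y_2=1-y_k .
\]
To make $y$ dominant, one changes the sign of $y_2$ and sorts the coordinates. This puts the consecutive integers $y_1,y_k,-y_2$ in the positions $k-2,k-1,k$. Hence $(\ap,\ap')=(\ap_{k-2},\ap_{k-1})$, in agreement with \cite[Example\,3.9]{glor}.
\end{ex}

\appendix
\section{On the definitions of the class and of $\Imin{\ap}$}\label{app}

\noindent
The two facts quoted at the end of Section~\ref{subs:affine} are presupposed by the statement of Theorem~\ref{thm:main}. We derive them here from Peterson's theorem, by the method of removing one root at a time that is used in \cite{imrn}.

Let $K$ be an abelian ideal, $\nu\in\min(K)$, and $K'=K\setminus\{\nu\}$. Then $\gN(\hat w_K)=\gN(\hat w_{K'})\sqcup\{\delta-\nu\}$. Inclusion of inversion sets is the weak order \cite[Prop.\,3.1.3]{bb}, so $\hat w_K=s_\beta\hat w_{K'}$ with $\beta=\hat w_{K'}(\delta-\nu)\in\HP$. It follows that $\hat w_K(\nu-\delta)=\beta\in\HP$, and that
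\begin{equation}\label{eq:agree}
\hat w_K\text{ and }\hat w_{K'}\text{ agree on the affine roots orthogonal to }\nu .
\end{equation}

\subsection{}
Let $\gamma\in\min(K)$. If $\nu$ is another minimal element of $K$, then neither $\gamma+\nu$ nor $\gamma-\nu$ is a root, whence $(\gamma,\nu)=0$. By \eqref{eq:agree}, removing $\nu$ does not change $\hat w_K(\gamma-\delta)$. Repeated removals end with the ideal generated by $\gamma$. So $\kl(\gamma)$ is independent of $K$.

\subsection{}
Let $K$ have rootlet $\ap\in\Pi_l$. If $K\not\subset\gH$, then some $\nu\in\min(K)$ is orthogonal to $\theta$, and removing it preserves the rootlet by \eqref{eq:agree}. Hence $J=K\cap\gH$ has rootlet $\ap$ as well. Set $v=\hat w_Js_0$. By \eqref{eq:s0}, we have $v(\theta)=\ap$ and
\[
\gN(v)=s_0\bigl(\gN(\hat w_J)\setminus\{\ap_0\}\bigr)\subset\Delta(1).
\]
The rightmost letter $s_0$ in a reduced word for $v$ would give an inversion outside $\Delta$. So $v\in W$, and then $v=w_\ap$. Therefore $J$ is the ideal $I$ of Lemma~\ref{lm:ideal}, which has rootlet $\ap$ by the first paragraph of the proof of that lemma. Thus $I$ is the least abelian ideal with rootlet $\ap$.

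\end{document}
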